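\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bez}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title[Normal right-angled Artin subgroups]{Free factors of normal right-angled Artin subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed orientable surface with a finite, possibly empty, set of punctures. Suppose that a normal subgroup of the mapping class group of $M$ is abstractly commensurable with a right-angled Artin group $A$. We prove that $A$ is a free product of a free group and of copies of $F_\infty\times\zz$, $F_\infty\times F_\infty$ and $F_\infty\times F_\infty\times\zz$. This is the list of factors conjectured by Clay, Mangahas and Margalit. The main step identifies the commensurator of each of these factors with the stabiliser of a multicurve. For closed surfaces of genus at least three we obtain the conjectured isomorphism types up to the rank of the free group.
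\end{abstract}

\maketitle

\section{Introduction}
Let $M=M_g^s$ be a closed, connected, orientable surface of genus $g$ with $s\geq 0$ punctures, and put $\xi(M)=3g-3+s$. Its \emph{mapping class group} $\MM(M)$ consists of the isotopy classes of orientation preserving diffeomorphisms which preserve the set of punctures. If $\xi(M)\leq 1$ then this group is virtually free, so we always assume that $\xi(M)\geq2$.

The \emph{right-angled Artin group} $A(\Delta)$ of a simplicial graph $\Delta$ is generated by the vertices of $\Delta$, subject to the relations that adjacent vertices commute. We allow $\Delta$ to be infinite, and we write $F_\infty$ for the free group of countably infinite rank.

Two groups are \emph{abstractly commensurable} if they have isomorphic subgroups of finite index. Two subgroups of a group $G$ are \emph{commensurable} if their intersection has finite index in each of them. The \emph{commensurator} $\Comm(K)$ of $K\leq G$ consists of those $h\in G$ for which $hKh^{-1}$ is commensurable with $K$.

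Clay, Mangahas and Margalit \cite{CMM} constructed normal subgroups of mapping class groups which are free products of the groups
\begin{equation}\label{eq:list}
F_\infty,\qquad \mathop{\ast}_{\infty}(F_\infty\times\zz),\qquad
\mathop{\ast}_{\infty}(F_\infty\times F_\infty),\qquad
\mathop{\ast}_{\infty}(F_\infty\times F_\infty\times\zz).
\end{equation}
They conjectured that every nontrivial normal right-angled Artin subgroup of $\MM(M)$ is of this form, and that the second group does not occur if $M$ is closed; see also the introduction of \cite{BM}. Our aim is to prove that their list of factors is complete for every surface. Assuming only that $A(\Delta)$ is abstractly commensurable with a normal subgroup of $\MM(M)$, or of the pure mapping class group, we
\begin{itemize}
\item show that the commensurator of the factor defined by a component of $\Delta$ with at least one edge is the stabiliser of a multicurve -- Theorem \ref{tw:comm};
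\item show that each such factor is isomorphic to $F_\infty\times\zz$, $F_\infty\times F_\infty$ or $F_\infty\times F_\infty\times\zz$ -- Theorem \ref{tw:main};
\item exclude $F_\infty\times\zz$ for closed surfaces, and prove that in genus at least three each factor which occurs does so infinitely often -- Theorems \ref{tw:closed} and \ref{tw:mult}.
\end{itemize}

The conjecture also predicts the number of factors of each type, and here our results are not complete. Taken literally that prediction fails, since $\MM(M_1^2)$ has nontrivial normal free subgroups of finite rank (Example \ref{ex:finite}). For closed surfaces of genus at least three, the only point we leave open is whether the number of infinite cyclic free factors can be finite and nonzero. For other surfaces we determine the possible factors but do not count them.

The first group in \eqref{eq:list} was realised by Dahmani, Guirardel and Osin \cite{DGO}. In the opposite direction, Brendle and Margalit \cite[Corollary 1.4]{BM} proved that a normal subgroup of $\MM(M_g)$ is not abstractly commensurable with a right-angled Artin group if it has a nontrivial pure element supported nonperipherally in a one-holed subsurface of genus less than $g/3$. They deduced this from a computation of the abstract commensurator, which McLeay \cite{McLeay} extended to punctured surfaces. These results do not restrict subgroups all of whose elements have large support. We make no assumption on supports, and we do not compute any abstract commensurator.

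Our main step instead parallels results of Paris and Rolfsen \cite{PR} and Stukow \cite{Stukow}. They identify the commensurator of a geometric subgroup with the stabiliser of a system of subsurfaces and curves, using the fact that powers of twists, and the commutation relations between them, survive in subgroups of finite index. We prove an analogue for a free factor for which no subsurface is given in advance. The subsurface is recovered as a maximal one whose geometric subgroup commensurates the factor. The other main ingredient is the one-endedness of the curve graph \cite{Gabai,RS}.

\section{Preliminaries}
\subsection{Definitions}
A \emph{curve} is the isotopy class of a simple closed curve which does not bound a disk with at most one puncture. We write $t_a$ for the Dehn twist about $a$. Two multicurves are \emph{disjoint} if their geometric intersection number is zero, so they may have curves in common.

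A \emph{region} is a component $W$ of the surface obtained by cutting $M$ along a possibly empty multicurve. Its boundary components and punctures are its \emph{holes}, and
\[\xi(W)=3\,{\rm genus}(W)-3+\#\{\text{holes of }W\}.\]
Regions with $\xi(W)=0$ are \emph{pairs of pants}. A curve is \emph{interior} to $W$ if it lies in $W$ and is not parallel to a hole. We regard $\partial W$ as a multicurve, and call $a\in\partial W$ \emph{double} if $W$ lies on both sides of $a$. If regions $W$ and $W'$ with disjoint interiors lie on the two sides of $a$, then $W\cup_aW'$ denotes the region obtained by gluing them along $a$ only. Since $\xi$ increases under proper inclusions, every nonempty family of regions has maximal and minimal members.

\begin{lemma}\label{lem:pants}
Let $\xi(W)\geq1$, let $a\in\partial W$ be not double, and let $c\neq a$ be a curve which is not interior to $W$. Then $W$ contains a pair of pants $P$ with $a\in\partial P$ and $c\notin\partial P$.
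\end{lemma}
\begin{proof}
If $W$ has a hole other than $a$ and the copies of $c$, take a pair of pants containing this hole and $a$. Otherwise $W$ has positive genus, and we take a neighbourhood of $a$ and of a nonseparating arc with both ends on $a$.
\end{proof}

Let $\PP(W)$ be the group of mapping classes of the interior of $W$ which fix every hole, and put $\Gamma=\PP(M)$. The \emph{geometric subgroup} $\Gamma_W\leq\Gamma$ consists of the classes supported in $W$. If $f$ preserves $W$ and each of its holes, we write $f|_W\in\PP(W)$ for its restriction. We say that $f$ is \emph{trivial on $W$} if $f|_W=1$. Such an $f$ commutes with $\Gamma_W$. The restriction $\Gamma_W\to\PP(W)$ is onto, and its kernel is generated by the twists about $\partial W$.

Suppose that $\xi(W)\geq2$, let $z$ be a hole of $W$, and let $\widehat W$ be obtained by filling in $z$. The pushes of $z$ along loops in $\widehat W$, together with the twist about $z$, generate a normal subgroup $\Pi_z(W)$ of $\Gamma_W$. Its image in $\PP(W)$ is the kernel $\pi_1(\widehat W)$ of the Birman exact sequence \cite[Chapter 4]{FM}.

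\subsection{Pure mapping classes}
We call $f\in\Gamma$ \emph{pure} if it acts trivially on the first homology with $\zz/3$ coefficients. Pure elements form a torsion-free normal subgroup of finite index in $\MM(M)$. We use the following facts without further reference \cite{BLM,Ivanov}.

\begin{proposition}
\begin{enumerate}
\item A pure element which preserves a multicurve preserves each of its curves, their sides, and each complementary region. Its restriction to such a region is trivial or of infinite order.
\item A pure element $f$ has a canonical reduction system $\sigma(f)$, and $\sigma(hf^kh^{-1})=h\sigma(f)$ for $k\neq0$. On each component of $M\bez\sigma(f)$, the element $f$ is trivial or pseudo-Anosov. If it is trivial on both sides of $a\in\sigma(f)$, then it twists nontrivially about $a$.
\item Every curve fixed by a pure element $f$ belongs to $\sigma(f)$ or is interior to a component of $M\bez\sigma(f)$ on which $f$ is trivial. In particular, commuting pure elements have disjoint canonical reduction systems.
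\item Pseudo-Anosov elements of $\PP(W)$ have virtually cyclic centralisers, and only finitely many elements commute with two independent ones. Every infinite normal subgroup of $\PP(W)$ contains two independent pseudo-Anosov elements.
\item Abelian subgroups of $\Gamma$ are finitely generated, of rank at most $\xi(M)$. \qed
\end{enumerate}
\end{proposition}

\subsection{Properties of curve graphs}
For $\xi(W)\geq2$, let $C(W)$ be the graph whose vertices are the interior curves of $W$ and whose edges join distinct disjoint curves. The group $\Gamma_W$ acts on it with finitely many orbits of vertices and edges, and with finitely generated vertex stabilisers. The orbits of a pseudo-Anosov element leave every bounded set \cite{MM1}.

A multicurve $\mu$ \emph{cuts} $W$ if $W$ is not contained in a component of $M\bez\mu$. It then has a nonempty subsurface projection $\pi_W(\mu)\subseteq C(W)$. The projection is $\Gamma_W$-equivariant, and for disjoint multicurves $\mu,\mu'$ cutting $W$ the diameter of $\pi_W(\mu)\cup\pi_W(\mu')$ is uniformly bounded \cite{MM2}.

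The next result is due to Rafi and Schleimer, and relies on Gabai's theorem that the space of ending laminations is connected. Wright \cite{Wright} proved sharper versions.

\begin{proposition}[\cite{Gabai,RS}]\label{prop:end}
If $\xi(W)\geq2$, then the complement of any ball in $C(W)$ has exactly one unbounded component. \qed
\end{proposition}

\subsection{Some basic properties of right-angled Artin groups}
The group $A=A(\Delta)$ is the free product of the groups $A(\Delta_i)$, where $\Delta_i$ runs over the components of $\Delta$. A \emph{block} of $A$ is a conjugate of some $A(\Delta_i)$ such that $\Delta_i$ has an edge. As in any free product, distinct blocks intersect trivially, each block is its own normaliser, and every subgroup isomorphic to $\zz^2$ lies in a block.

\begin{lemma}\label{lem:raag}
Let $K$ be a block of $A$.
\begin{enumerate}
\item For every nontrivial $n\in K$ there is an action of $K$ on a tree in which $n$ is hyperbolic and every edge stabiliser commutes with a $K$-conjugate of a vertex generator of $K$.
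\item Consider the nontrivial elements of $K$ which lie in a subgroup isomorphic to $\zz^2$, and join two of them if they commute. The resulting graph is connected.
\item If $\varphi\colon A_1\to A_2$ is an isomorphism between finite index subgroups of $A$, then $\varphi(K\cap A_1)=K'\cap A_2$ for some block $K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $K=A(\Delta_i)$.

(1) Among the finite sets $V$ of vertices such that $n$ is conjugate into $\gen V$, choose a minimal one, and let $v\in V$. The group $K$ is an HNN extension of $A(\Delta_i\bez v)$ with stable letter $v$, over the subgroup generated by the neighbours of $v$. If $n$ were elliptic in the corresponding tree, then retracting onto $\gen V$ would conjugate $n$ into $\gen{V\bez v}$.

(2) The conjugates of the generators span a connected subgraph, because $\Delta_i$ and $v\Delta_iv^{-1}$ share the vertex $v$. If $n$ lies in $B\cong\zz^2$, then $B$ acts by translations on the axis of $n$ in the tree from (1). Hence a nontrivial element of $B$ fixes an edge and commutes with a conjugate of a generator.

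(3) If $y$ is a vertex of the graph in (2), then $\varphi$ takes a power of $y$ into a unique block. Adjacent vertices give the same block, so we obtain a single block $K'$. It is normalised by $\varphi(K\cap A_1)$, hence contains this group. The same argument for $\varphi^{-1}$ gives equality.
\end{proof}

\begin{lemma}\label{lem:join}
Suppose that $\Delta$ has at least two vertices and is not a join. If $L$ has finite index in $A(\Delta)$ and $D$ is a nontrivial normal subgroup of $L$, then $D$ has trivial centraliser in $L$.
\end{lemma}
\begin{proof}
Every finite set of vertices lies in a finite full subgraph with at least two vertices which is not a join. So we may assume that $\Delta$ is finite. Then $L$ is torsion-free and acylindrically hyperbolic, and infinite normal subgroups of acylindrically hyperbolic groups have finite centralisers \cite{Osin}.
\end{proof}

\section{Blocks and active regions}
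From now on we suppose that $A=A(\Delta)$ is abstractly commensurable with a normal subgroup of $\MM(M)$ or of $\Gamma$. Passing to the pure elements, we obtain a normal subgroup $N$ of $\Gamma$ which consists of pure elements, and a finite index subgroup $N_0$ of $N$ which we identify with a finite index subgroup of $A$. In particular, $\Delta$ is countable and its cliques have bounded size. For a region $W$ we put $N_W=N\cap\Gamma_W$.

\begin{definition}
A region $W$ is \emph{active} if some element of $N$ preserves $W$ and is not trivial on it.
\end{definition}

The next lemma is the usual commutator trick, cf.\ \cite{BM}.

\begin{lemma}\label{lem:active}
If $W$ is active, then $N_W$ contains two elements whose restrictions to $W$ are independent pseudo-Anosov classes. Consequently every region containing $W$ is active, and a pure element which commutes with a finite index subgroup of $N_W$ is trivial on $W$.
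\end{lemma}
\begin{proof}
Let $f\in N$ preserve $W$, with $f|_W\neq1$. As $f|_W$ has infinite order, it moves an interior curve $c$. Then $[f,t_c]=t_{f(c)}t_c^{-1}$ lies in $N_W$ and is not trivial on $W$. So the restriction of $N_W$ is an infinite normal subgroup of $\PP(W)$.
\end{proof}

Fix a block $K$ of $A$, and put
\[K_0=K\cap N_0,\qquad H=\Comm(K_0)\leq\Gamma.\]

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item If $h\in\Gamma$ and $hK_0h^{-1}\cap K_0\neq1$, then $h\in H$. In particular, $H$ contains the centraliser in $\Gamma$ of each nontrivial element of $K_0$.
\item $H\cap N_0=K_0$.
\item Let $W$ be active, and let $\Pi$ be a normal subgroup of $\Gamma_W$ with infinite image in $\PP(W)$. If $\Pi\leq H$, then $\Gamma_W\leq H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by $h$ restricts to an isomorphism between finite index subgroups of $N_0$. By Lemma \ref{lem:raag}(3), $hK_0h^{-1}$ is commensurable with $K'\cap N_0$ for some block $K'$. Under the hypothesis of (1) we have $K'\cap K\neq1$, so $K'=K$. Assertion (2) holds because blocks are malnormal in $A$.

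For (3), the group $L=N\cap\Pi$ is normal in $\Gamma_W$. It contains $[N_W,\Pi]$, which is nontrivial by Lemma \ref{lem:active}. By (2), the finite index subgroup $L\cap N_0$ of $L$ lies in $K_0$. Hence (1) applies to every $h\in\Gamma_W$.
\end{proof}

\begin{definition}
A \emph{$K$-region} is an active region $W$ with $\Gamma_W\leq H$. A \emph{partner} of a region $W$ is a nontrivial element of $N_0$ which is trivial on $W$.
\end{definition}

By Lemma \ref{lem:H}, an active region with a partner in $K_0$ is a $K$-region. Conversely, if $W$ is a $K$-region, then $K_0$ contains $N_W\cap N_0$, and hence all partners of $W$.

\begin{lemma}\label{lem:exists}
There is a $K$-region which has a partner.
\end{lemma}
\begin{proof}
Let $B\leq K_0$ be isomorphic to $\zz^2$. Suppose that some $u\in B$ is pseudo-Anosov on a component $W$ of $M\bez\sigma(u)$. Then $B$ preserves $W$ and has cyclic restriction to it, so $B$ contains a partner of $W$.

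Otherwise $B$ consists of multitwists about a common multicurve. Choose nontrivial $u,u'\in B$ and a curve $a\in\sigma(u)\bez\sigma(u')$. The component of $M\bez\sigma(u')$ containing $a$ is active, and $u'$ is its partner.
\end{proof}

Let $\GG$ be the graph whose vertices are the nontrivial elements of $N$ having a power in a subgroup $\zz^2$ of $K_0$, and whose edges join commuting elements. The group $H$ acts on $\GG$ by conjugation, and $\GG$ is connected by Lemma \ref{lem:raag}(2).

\section{Existence of partners}
The purpose of this section is to show that $H$ cannot be too large. The idea is that an edge of a tree from Lemma \ref{lem:raag}(1) separates $\GG$, whereas Proposition \ref{prop:end} allows one to go around it.

\begin{theorem}\label{tw:partner}
Every $K$-region $W$ with $\xi(W)\geq2$ has a partner. In particular, $M$ is not a $K$-region.
\end{theorem}
\begin{proof}
Suppose that $W$ has no partner. Then $\sigma(y)$ cuts $W$ for every $y\in\GG$. Indeed, otherwise $W$ lies in a component $R$ of $M\bez\sigma(y)$. A power of $y$ lies in a subgroup $\zz^2$ of $K_0$, and some nontrivial element of this subgroup is trivial on $R$. We may therefore define $\pi(y)=\pi_W(\sigma(y))$. Adjacent vertices of $\GG$ have uniformly close projections.

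Choose $n\in N_W\cap N_0\leq K_0$ which is pseudo-Anosov on $W$. Let $T$ be the tree given by Lemma \ref{lem:raag}(1), and let $e$ be an edge on the axis of $n$. The stabiliser of $e$ commutes with some $v\in\GG\cap K_0$. For $y\in\GG$, let $T_y$ be the union of the axes, or of the fixed trees, of the nontrivial powers of $y$ which lie in $K_0$. This is a subtree, and $T_y\cap T_{y'}\neq\emptyset$ whenever $y$ and $y'$ commute.

Suppose that $e\subseteq T_y$. Then a power of $y$ lies in a subgroup $\zz^2$ of $K_0$ which contains a nontrivial element fixing $e$. This is clear if the power is elliptic. If it is hyperbolic, use the kernel of the action of $\zz^2$ on its axis. The element fixing $e$ commutes with $v$, so
\begin{equation}\label{eq:near}
e\subseteq T_y\ \Longrightarrow\ \pi(y)\text{ is uniformly close to }\pi(v).
\end{equation}
If $e\not\subseteq T_y$, then $T_y$ lies on one of the two sides of $e$, which we call the \emph{side} of $y$. Adjacent vertices of $\GG$ which both have a side have the same side.

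Let $c_1,\dots,c_k$ represent the $\Gamma_W$-orbits of vertices of $C(W)$. Choose a finite symmetric set $\Sigma\subseteq\Gamma_W$ which contains generators of the stabiliser of each $c_i$, and such that each edge at $c_i$ is equivalent under this stabiliser to an edge from $c_i$ to some $s(c_j)$ with $s\in\Sigma$. Fix $y\in\GG$. As $\Gamma_W\leq H$, we can join $y$ to $sys^{-1}$ by a path in $\GG$ for every $s\in\Sigma$. Let $Y$ be the finite set of vertices of these paths.

By \eqref{eq:near} and the equivariance of $\pi$, there is a ball $B\subseteq C(W)$ with the following property. If $h\in\Gamma_W$ and $h(c_i)\notin B$ for some $i$, then all elements of $hYh^{-1}$ have a side. For such $h$ and any $s\in\Sigma$, the elements $hyh^{-1}$ and $(hs)y(hs)^{-1}$ therefore have the same side.

For a vertex $c=h(c_i)\notin B$, define the side of $c$ to be that of $hyh^{-1}$. By the choice of $\Sigma$, this does not depend on $h$, and adjacent vertices outside $B$ have the same side. For large $j$, the vertices $n^j(c_1)$ and $n^{-j}(c_1)$ lie in unbounded components of $C(W)\bez B$. By Proposition \ref{prop:end}, the trees $n^jT_y$ and $n^{-j}T_y$ thus lie on the same side of $e$.

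On the other hand, $T_y$ does not contain $n^je$ when $|j|$ is large, so its projection to the axis of $n$ is bounded. Hence $n^jT_y$ and $n^{-j}T_y$ lie on opposite sides of $e$ for large $j$, a contradiction.
\end{proof}

\section{Commensurator of a block}
We begin with two ways of enlarging a $K$-region.

\begin{lemma}\label{lem:glue}
Let $X$ be a $K$-region, let $a\in\partial X$, and let $P$ be a pair of pants outside $X$ with $a\in\partial P$. Let $U\subseteq X$ be a region with $a\in\partial U$ and $\Gamma_{U\cup_aP}\leq H$. If $U$ has positive genus, or shares with $X$ a hole other than $a$, then $W=X\cup_aP$ is a $K$-region.
\end{lemma}
\begin{proof}
The region $W$ is active and $\xi(W)\geq2$. By Lemma \ref{lem:H}(3), it suffices to find a hole $z$ of $W$ with $\Pi_z(W)\leq H$.

Suppose that $z\neq a$ is a common hole of $U$ and $X$. By van Kampen's theorem, $\pi_1(\widehat W)$ is generated by loops in $\widehat X$ and loops in $\widehat U\cup_aP$. The pushes along these loops lie in $\Gamma_X$ and in $\Gamma_{U\cup_aP}$, hence in $H$.

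Suppose now that $U$ has positive genus, and let $z\neq a$ be a hole of $P$. An arc in $P$ from $z$ to a point $q\in a$ identifies $\pi_1(\widehat W)$ with $\pi_1(X,q)$. The group $H$ contains the twist about $z$, and the push along a nonseparating simple loop in $U$ based at $q$. Conjugating by $\Gamma_X$, we obtain the pushes along all nonseparating simple loops in $X$ based at $q$. These loops generate $\pi_1(X,q)$.
\end{proof}

\begin{lemma}\label{lem:close}
Let $X$ be a $K$-region with a partner, and let $a\in\partial X$ be double. Then the region $W$ obtained by gluing $X$ to itself along $a$ is a $K$-region.
\end{lemma}
\begin{proof}
Write a partner $u\in K_0$ as $u=u't_a^m$, where $u'$ is trivial on $W$ and $m\in\zz$. If $h\in\Gamma_W$ and $h(a)$ is disjoint from $a$, then $huh^{-1}=u't_{h(a)}^m$ commutes with $u$. By Lemma \ref{lem:H}, a power of $huh^{-1}$ lies in $K_0$, and so $h\in H$.

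If $W$ has a hole $z$, then $\pi_1(\widehat W)$ is generated by simple loops which meet $a$ at most once. The push along such a loop takes $a$ to a curve disjoint from $a$. Hence $\Pi_z(W)\leq H$, and Lemma \ref{lem:H}(3) applies.

Otherwise $W=M$ is closed of genus at least two. The nonseparating curves then span a connected subgraph of $C(M)$ \cite[Chapter 4]{FM}, and $\Gamma$ is transitive on them. So the elements $h$ considered above generate $\Gamma$.
\end{proof}

By Lemma \ref{lem:exists} and Theorem \ref{tw:partner}, there is a maximal $K$-region which has a partner. We fix any such region $X$. By Lemma \ref{lem:close}, no curve of $\partial X$ is double.

\begin{lemma}\label{lem:cross}
Let $Z$ be a $K$-region with a partner such that $\partial Z$ and $\partial X$ are disjoint. Then no curve of $\partial X$ is interior to $Z$.
\end{lemma}
\begin{proof}
Suppose that $a\in\partial X$ is interior to $Z$, and choose $Z$ maximal with all these properties. Any strictly larger $K$-region has a partner, by Theorem \ref{tw:partner}. So no curve of $\partial Z$ is double, by Lemma \ref{lem:close}.

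Cut $M$ along the multicurve $\partial X\cup\partial Z$. The two regions adjacent to $a$ lie in $Z$. Exactly one of them, say $U$, lies in $X$. Let $P$ be a pair of pants in the other one with $a\in\partial P$. Then $\Gamma_{U\cup_aP}\leq\Gamma_Z\leq H$. By Lemma \ref{lem:glue} and the maximality of $X$, the region $U$ is planar, and $a$ is the only hole it shares with $X$.

Hence $U$ has two further holes $b$ and $b'$, which belong to $\partial Z$ and are interior to $X$. The region on the other side of $b$ lies in $X$ and not in $Z$. Choose in it a pair of pants $P'$ with $b\in\partial P'$. Now $\Gamma_{U\cup_bP'}\leq\Gamma_X\leq H$, and $U$ shares the hole $b'$ with $Z$. By Lemma \ref{lem:glue}, $Z\cup_bP'$ is a $K$-region. Its boundary is disjoint from $\partial X$, which contradicts the maximality of $Z$.
\end{proof}

We call the active components of $M\bez\partial X$ the \emph{active sides} of $K$.

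\begin{theorem}\label{tw:comm}
The multicurve $\partial X$ is nonempty, and the following hold.
\begin{enumerate}
\item Either $X$ is the only active side, or $M\bez\partial X$ has exactly two components and both are active. Active sides are $K$-regions.
\item $\Comm(K_0)=\Stab(\partial X)$.
\item $\partial X\subseteq\sigma(u)$ for every nontrivial $u\in K_0$.
\item If $R$ is an active region contained in an active side, then $\partial X\subseteq\partial R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $X$ has a partner, $X\neq M$.

(1) Let $Q\neq X$ be an active side. The nontrivial elements of $N_X\cap N_0$ are partners of $Q$, so $Q$ is a $K$-region. The complement of $Q$ is connected, contains $X$, and has a partner in $N_Q\cap N_0\leq K_0$. By maximality it equals $X$.

(2) Let $u_0$ be a partner of $X$. Then $u_0\in\GG$. The component of $M\bez\sigma(u_0)$ containing $X$ is a $K$-region, so it equals $X$, and $\partial X\subseteq\sigma(u_0)$.

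We claim that every vertex of $\GG$ fixes every curve of $\partial X$. As $\GG$ is connected, we may suppose that $y\in\GG$ does so and that an adjacent vertex $y'$ moves some $a\in\partial X$. Since $y'$ fixes the curves of $\sigma(y)$, the curve $a$ is interior to a component $Z$ of $M\bez\sigma(y)$ on which $y$ is trivial. The element $y'$ preserves $Z$ and is not trivial on it, and a power of $y$ is a partner of $Z$ in $K_0$. So $Z$ is a $K$-region with a partner, and $\partial Z\subseteq\sigma(y)$ is disjoint from $\partial X$. This contradicts Lemma \ref{lem:cross}.

Let $h\in H$. By the claim, $\sigma(hu_0h^{-1})$, and hence $h(\partial X)$, is disjoint from $\partial X$. The region $h(X)$ is also a maximal $K$-region with a partner. Applying Lemma \ref{lem:cross} to both regions, we see that $X$ and $h(X)$ are components of $M\bez(\partial X\cup h(\partial X))$. If they are distinct, then $h(X)$ lies in an active side other than $X$, and equals it by maximality. In either case $h(\partial X)=\partial X$, by (1).

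Conversely, if $h$ preserves $\partial X$, then $h(X)$ is an active side. Hence $h$ conjugates a finite index subgroup of $N_X\cap N_0$ into $K_0$, and $h\in H$ by Lemma \ref{lem:H}(1).

(3) By (2), $u$ fixes each $a\in\partial X$. If $a\notin\sigma(u)$, then $u$ commutes with the twist about some curve crossing $a$. This twist lies in $H$ and does not preserve $\partial X$, which contradicts (2).

(4) Apply (3) to an element of $N_R\cap N_0$ which is pseudo-Anosov on $R$.
\end{proof}

\section{Classification of blocks}
\begin{lemma}\label{lem:abelian}
The restriction of an abelian subgroup $B$ of $K_0$ to an active side $Y$ is cyclic.
\end{lemma}
\begin{proof}
Let $\mu$ be the union of $\partial X$ and the multicurves $\sigma(u)$ for $u\in B$. Fix $a\in\partial X$, and let $R$ be the component of $M\bez\mu$ in $Y$ adjacent to $a$. By Theorem \ref{tw:comm}(4), $B$ is trivial on all other components in $Y$. If $\xi(R)\geq1$, put $R'=R$. Otherwise let $R'$ be obtained by gluing back one curve of $\partial R$ which is interior to $Y$. In both cases $\xi(R')\geq1$, and $B$ has cyclic restriction to $R'$.

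If the lemma fails, then some $u\in B$ is trivial on $R'$ and not on $Y$. So $u|_Y$ is a multitwist, and it involves a curve $c$ which is interior to $Y$ and not to $R'$. By Lemma \ref{lem:pants}, there is a pants decomposition of $Y$ which contains the curves of $u|_Y$, and in which the pair of pants at $a$ is not adjacent to $c$. Gluing back $c$ in this decomposition gives an active region which does not have $a$ in its boundary. This contradicts Theorem \ref{tw:comm}(4).
\end{proof}

\begin{proposition}\label{prop:product}
Let $m\in\{1,2\}$ be the number of active sides of $K$. Then
\[K=\zz^k\times K_1\times\dots\times K_m,\]
where $k\leq1$, $k+m\geq2$, and the $K_j$ are nonabelian free groups. For each active side $Y$ there is an index $j$ such that $K_j\cap N_0$ is a finite index subgroup of $N_Y$ modulo twists about $\partial X$, and restricts injectively to $Y$. If $k=1$, then $K_0$ contains a multitwist $f$ with $\sigma(f)=\partial X$.
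\end{proposition}
\begin{proof}
The graph of $K$ has cliques of bounded size, so it is a finite join of graphs which are not joins. This gives $K=\zz^k\times K_1\times\dots\times K_l$, where each $K_j$ satisfies the hypothesis of Lemma \ref{lem:join}. Put $L_j=K_j\cap N_0$.

An element of $K_0$ which is trivial on the active sides is a multitwist about $\partial X$. By Theorem \ref{tw:comm}(3), such an element is determined by its exponent at any one curve, so these elements form a cyclic group. By Lemma \ref{lem:active}, this group contains $\zz^k\cap N_0$. Hence $k\leq1$, and the last assertion follows.

The nonabelian group $L_j$ is nontrivial on some active side $Y$. Then $L_j\cap\Gamma_Y$ is a normal subgroup of $L_j$ which contains the nontrivial group $[L_j,N_Y\cap N_0]$. By Lemma \ref{lem:join}, $L_j$ restricts injectively to $Y$. It is trivial on any other active side $Y'$, since otherwise $L_j\cap\Gamma_{Y'}$ would be a nontrivial subgroup of the kernel of this restriction. Thus $L_j\leq N_Y$. By Lemma \ref{lem:abelian}, $L_j$ contains no $\zz^2$, so $K_j$ is free.

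If $L_i$ and $L_j$ with $i\neq j$ were nontrivial on the same side, Lemma \ref{lem:abelian} would give a nontrivial central element in the restriction of $L_j$, which is impossible. Finally, the groups $L_j$ and $\zz^k\cap N_0$ generate a finite index subgroup of $K_0$, and $K_0$ has infinite restriction to each active side. So the $L_j$ correspond bijectively to the active sides, and $L_j$ has finite index in the restriction of $N_Y$ to the corresponding side $Y$. As $K$ is not free, $k+m\geq2$.
\end{proof}

It remains to show that the groups $K_j$ have infinite rank. We need the following fact about free groups.

\begin{lemma}\label{lem:out}
Let $F$ be a nontrivial free group of finite rank. For every homomorphism $\zz^2\to\Out(F)$, some nonzero element of $\zz^2$ fixes a nontrivial conjugacy class of $F$.
\end{lemma}
\begin{proof}
We use induction on the rank. We may assume that the homomorphism is injective, so the rank is at least three. Fully irreducible elements have virtually cyclic centralisers \cite{BFH}, hence the image contains none. By the theorem of Handel and Mosher \cite{HM}, a finite index subgroup of $\zz^2$ then preserves the conjugacy class of a proper nontrivial free factor. Apply the inductive hypothesis to this factor.
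\end{proof}

\begin{theorem}\label{tw:main}
Suppose that $A(\Delta)$ is abstractly commensurable with a normal subgroup of $\MM(M)$ or of $\PP(M)$. Then $A(\Delta)$ is the free product of a free group and of groups each of which is isomorphic to
\[F_\infty\times\zz,\qquad F_\infty\times F_\infty\qquad\text{or}\qquad F_\infty\times F_\infty\times\zz.\]
\end{theorem}
\begin{proof}
Suppose that one of the groups $K_j$ of Proposition \ref{prop:product} is finitely generated, and let $Y$ be the corresponding active side. The restriction $F$ of $N_Y$ to $Y$ is finitely generated, torsion-free and virtually free, hence free. It is normal in $\PP(Y)$. We first find multitwists in $K_0$, and then use them to produce a subgroup of $A$ which cannot exist.

\emph{Step 1.} Let $R\subseteq Y$ be a minimal active region, so that $\partial X\subseteq\partial R$. Let $F'\leq F$ consist of the elements which preserve $R$ and are trivial on the other components of $Y\bez\partial R$. This is the centraliser in $F$ of finitely many twists, namely those about the curves of $\partial R$ and about curves filling the other components. Fixed subgroups of automorphisms of $F$ are finitely generated \cite{Gersten}, and so are their finite intersections, by Howson's theorem. Hence $F'$ is finitely generated.

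The free group $F'$ is nonabelian, as $R$ is active. The kernel of its restriction to $R$ is central, hence trivial. We may therefore regard $F'$ as a normal subgroup of $\PP(R)$.

Suppose that $\xi(R)\geq2$. A nontrivial reducible element of $F'$ would be nontrivial on a proper subregion of $R$ which it preserves. By the minimality of $R$, all nontrivial elements of $F'$ are thus pseudo-Anosov. Apply Lemma \ref{lem:out} to the group generated by the twists about two disjoint interior curves of $R$. We obtain a nontrivial multitwist $\beta$ and elements $w,x\in F'$, with $x\neq1$, such that $w\beta$ commutes with $x$. A power of $w\beta$ then lies in $\gen x$. Hence a power of $\beta$ lies in $F'$, a contradiction.

So $\xi(R)=1$ and $\PP(R)$ is virtually free. Its infinite, finitely generated, normal subgroup $F'$ has finite index. Consequently, for each interior curve $c$ of $R$, the group $K_0$ contains a multitwist $w_c$ about $c\cup\partial R$ which involves $c$. By Theorem \ref{tw:comm}(3), it also involves all curves of $\partial X$.

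\emph{Step 2.} Fix $a\in\partial X$, choose a pair of pants $P$ outside $Y$ with $a\in\partial P$, and put
\[W=R\cup_aP,\qquad G=\PP(W).\]
Then $\xi(W)=2$. The restriction $N_W\to G$ is injective. Indeed, a nontrivial element of its kernel is a multitwist about $\partial W$. Some power of it is a partner of $R$, and this contradicts Theorem \ref{tw:comm}(3) because $a\notin\partial W$. We identify $N_W$ with its image, which is normal in $G$. It contains the elements $w_c|_W=t_c^it_a^j$, where $i,j\neq0$ depend on $c$.

Let $z\neq a$ be a hole of $P$. By the Birman exact sequence, $G$ is generated by the image of $\Gamma_R$ and by the pushes of $z$ along generators of $\pi_1(\widehat W)\cong\pi_1(R)$. The region $R$ is a one-holed torus or a four-holed sphere, so these generators can be taken to be simple loops each of which misses an interior curve of $R$. Thus $G$ has a finite generating set in which every element fixes $a$ or an interior curve of $R$. This has two consequences.

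First, each generator commutes modulo $N_W$ with a power of $t_a$. So some $\tau=t_a^l$ with $l\neq0$ is central modulo $N_W$.

Second, let $\LL$ be the full subgraph of $C(W)$ spanned by the $G$-orbits of $a$ and of the interior curves of $R$. Each generator moves $a$ a distance at most two in $\LL$, so $\LL$ is connected (this is the argument of \cite{Putman}). For every vertex $x$ of $\LL$, some nonzero power of $t_x$ is congruent modulo $N_W$ to a nonzero power of $\tau$.

The graph $\LL$ is not a tree. Indeed, $G$ acts on it with finite quotient, and the stabilisers of vertices and edges are virtually products of a finitely generated free group with $\zz$. If $\LL$ were a tree, the rational Euler characteristic of $G$ would vanish. But $G$ is virtually an extension of one nonabelian free group of finite rank by another.

\emph{Step 3.} Let $x_1,\dots,x_n$ be a shortest cycle in $\LL$. It is a full subgraph of $C(W)$, and $n\geq5$ because $C(W)$ has no triangles or squares when $\xi(W)=2$. Choose nonzero exponents $m_i$ such that the elements $t_{x_i}^{m_i}$ are all congruent modulo $N_W$. After multiplying the exponents by a large integer, these elements are the vertex generators of a right-angled Artin group on the $n$-cycle, by Koberda's theorem \cite{Koberda}.

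Let $B$ be the kernel of the homomorphism from this group to $\zz$ which takes every generator to $1$. Then $B\leq N_W$. By Bestvina and Brady \cite{BB}, $B$ is finitely generated and not finitely presented. As $n\geq5$, every $\zz^2$ in the right-angled Artin group of the $n$-cycle contains a conjugate of a nontrivial power of a generator \cite{Servatius}. So $B$ contains no $\zz^2$.

By Proposition \ref{prop:product}, every block of $A$ is a direct product of free groups. A subgroup of such a product which contains no $\zz^2$ embeds in one of the factors. By the Kurosh subgroup theorem, the subgroup $B\cap N_0$ of $A$ is therefore free. So $B$ is finitely generated and virtually free, hence finitely presented. This contradiction completes the proof.
\end{proof}

The following example shows that the free group in Theorem \ref{tw:main} cannot always be taken to be trivial or $F_\infty$.

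\begin{example}\label{ex:finite}
The centre of $\MM(M_1^2)$ has order two, and the quotient by it is the stabiliser of a puncture in $\MM(M_0^5)$, cf.\ \cite{Luo}. The pushes of this puncture form a normal free subgroup $F_3$ of rank three in the stabiliser. Its preimage in $\MM(M_1^2)$ is isomorphic to $F_3\times\zz/2$. The squares of the elements of this preimage generate a normal subgroup of $\MM(M_1^2)$ which is free of finite positive rank.
\end{example}

Brendle and Margalit \cite{BM} showed that the subgroup generated by the $k$-th powers of all Dehn twists is not a right-angled Artin group when $M$ is closed of genus at least four. The next corollary covers every surface with $\xi(M)\geq2$.

\begin{corollary}
A normal subgroup of $\MM(M)$ or of $\PP(M)$ which contains nontrivial powers of the twists about two distinct disjoint curves is not abstractly commensurable with any right-angled Artin group.
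\end{corollary}
\begin{proof}
Otherwise suitable powers of the two twists lie in a common block. By Theorem \ref{tw:comm}(3), both curves are then equal to $\partial X$.
\end{proof}

\section{Closed surfaces}
In this section $M=M_g$ has no punctures, so that $\Gamma=\MM(M)$.

\begin{theorem}\label{tw:closed}
Every block $K$ has two active sides, and each has Euler characteristic $1-g$. If $K$ has nontrivial centre, then $\partial X$ is a single separating curve. In particular, $F_\infty\times\zz$ does not occur, and $F_\infty\times F_\infty\times\zz$ occurs only for even $g$.
\end{theorem}
\begin{proof}
Suppose first that $K$ has nontrivial centre, and let $f\in K_0$ be a multitwist with $\sigma(f)=\partial X$. If $h(\partial X)$ is disjoint from $\partial X$ for some $h\in\Gamma$, then $hfh^{-1}$ commutes with $f$ and has a power in $K_0$. So $h(\partial X)=\partial X$, by Theorem \ref{tw:comm}(3). This excludes the cases in which $\partial X$ is a single nonseparating curve, or a single separating curve whose sides have different genera. It also excludes the case in which the complement of $X$ is a pair of pants, for then $X$ has positive genus and contains a pair of pants with connected complement.

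Suppose that $\partial X$ has at least two curves. By Lemma \ref{lem:pants}, we can choose $a\neq b$ in $\partial X$ and a pants decomposition containing $\partial X$ in which no pair of pants is adjacent to both $a$ and $b$. Let $Z_a$ and $Z_b$ be the regions obtained from it by gluing back $a$ and $b$. They have disjoint interiors, and $f$ is nontrivial on both. So $Z_a$ is a $K'$-region for some block $K'$. As $f$ normalises $N_{Z_a}$, Lemma \ref{lem:H} gives $f\in K'$, and hence $K'=K$. But $\Gamma_{Z_a}$ does not preserve $\partial X$, contrary to Theorem \ref{tw:comm}(2).

Thus $\partial X$ is a separating curve whose sides have equal genus. These sides are interchanged by an element of $\Gamma$, so both are active.

If $K$ has trivial centre, then it has two active sides by Proposition \ref{prop:product}. They have the same number of boundary components. If their genera were different, the larger would properly contain an image of the smaller under $\Gamma$, and this image would lack some curve of $\partial X$ in its boundary. This contradicts Theorem \ref{tw:comm}(4).
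\end{proof}

\begin{theorem}\label{tw:mult}
Let $g\geq3$, and suppose that $A(\Delta)$ is abstractly commensurable with a normal subgroup of $\MM(M_g)$. Then $A(\Delta)\cong F\ast A'\ast A''$, where $F$ is free, $A'$ is trivial or $\mathop{\ast}_\infty(F_\infty\times F_\infty)$, and $A''$ is trivial or $\mathop{\ast}_\infty(F_\infty\times F_\infty\times\zz)$. If $g$ is odd, then $A''$ is trivial.
\end{theorem}
\begin{proof}
By Theorems \ref{tw:main} and \ref{tw:closed}, we only have to show that, for a block $K$, there are infinitely many conjugacy classes of blocks isomorphic to $K$. Suppose that there are finitely many. Let $X$ and $Q$ be the active sides of $K$.

For $h\in\Gamma$, the group $hK_0h^{-1}$ is commensurable with $K'\cap N_0$ for a unique block $K'$, and $K'\cong K$ by Theorem \ref{tw:main}. This defines an $N_0$-equivariant injection from $\Gamma/H$ to the set of blocks isomorphic to $K$. Hence $NH$ has finite index in $\Gamma$. By Theorem \ref{tw:comm}(2), so does $N\Gamma_X\Gamma_Q$. For each curve $d$, some nontrivial power $\gamma$ of $t_d$ therefore lies in $N\Gamma_X\Gamma_Q$.

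If $\partial X$ has at least two curves, take $a\in\partial X$ and a curve $d$ meeting $a$ once. Since $t_a$ commutes with $\Gamma_X\Gamma_Q$, we have $[\gamma,t_a]\in N$. So the one-holed torus $R$ which is a neighbourhood of $a\cup d$ is active.

If $\partial X$ is a single curve, then $g\geq4$. Take nonseparating curves $c$ in $X$ and $c'$ in $Q$, and a curve $d$ meeting each of them once. Modulo $N$, the twist $t_{\gamma(c)}$ lies in $\Gamma_X$. Hence $[t_{\gamma(c)},t_{c'}]\in N$. As $\gamma(c)$ crosses $c'$, the two-holed torus $R$ which is a neighbourhood of $c\cup d\cup c'$ is active.

In both cases the complement $R'$ of $R$ is connected, satisfies $\chi(R')<1-g$, and contains an image of $R$ under $\Gamma$. So $R'$ is active and has a partner in $N_R$. It is therefore contained in a maximal $K'$-region with a partner, for some block $K'$. By Theorem \ref{tw:closed}, that region has Euler characteristic $1-g$, a contradiction.
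\end{proof}

\end{document}
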